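\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\Mb}{\overline{\op{M}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\sL}{\mathfrak{sl}}
\newcommand{\sO}{\mathfrak{so}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lev}{\op{lev}}
\newcommand{\tr}{\op{tr}}
\newcommand{\ad}{\op{ad}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

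\title[Gromov-Witten divisors and conformal blocks]{Gromov-Witten divisors on $\Mb_{0,n}$ and conformal blocks, for all homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belkale and Gibney identified the Gromov-Witten divisors of projective space on $\Mb_{0,n}$ with conformal blocks line bundles of type A and level one. This is extended to every $G/P$ and every degree: each Gromov-Witten divisor is a line bundle quotient of an explicit conformal blocks bundle for the Lie algebra of $G$, and a numerical inequality guarantees that the two are equal. The divisors satisfying the inequality generate the same semigroup as the conformal blocks bundles all of whose multiples have rank one. For cominuscule varieties, which include Grassmannians and quadrics, a closed formula for the class is given in every degree and every genus.
\end{abstract}

\maketitle

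\section*{Introduction and background}

Basepoint free divisors on the moduli space $\Mb_{0,n}$ of stable pointed rational curves come from representation theory and from enumerative geometry. The bundles of conformal blocks $\V(\g,\vec\lambda,\ell)$ are globally generated \cite{Fak}. Belkale and Gibney showed that the Gromov-Witten (GW) classes of a homogeneous variety $X=G/P$ are basepoint free \cite[Proposition 1.4]{BG}, and they found one identity between the two families: the GW divisors of $\PP^r$ are the conformal blocks divisors for $\sL_{r+1}$ at level one \cite[Proposition 3.1]{BG}. Here we determine what becomes of this identity for an arbitrary $G/P$, in arbitrary degree.

In Theorem \ref{quotient} we attach to every GW divisor $I$ of $G/P$ a surjection
$$\V(\g,\vec\lambda,\ell)\longrightarrow \cO(I),\qquad \g=\op{Lie}(G),$$
whose weights and level are numbers from the small quantum cohomology of $G/P$. For $\PP^r$ the source is a line bundle, and one recovers the identity of \cite{BG} without intersecting any curves.

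Theorem \ref{rankone} gives a numerical inequality under which the surjection is an isomorphism, and it has a converse. For any $\g$ and any level, a conformal blocks bundle all of whose multiples have rank one is a sum of GW divisors that satisfy the inequality. In particular every rank one conformal blocks divisor in type A, at any level, is a sum of GW divisors of Grassmannians (Corollary \ref{typeA}).

When $X$ is cominuscule we find the class of $I$ with no condition on ranks. The cominuscule varieties are the Grassmannians, the Lagrangian and maximal orthogonal Grassmannians, the quadrics, and two exceptional varieties. By Theorem \ref{formula}, there is one explicit operator $R$ on $H^*(X)$ such that, in every degree,
$$I=\sum_i b_{\{i\}}\psi_i-\sum_{\{S,S^c\}}b_S\,\delta_S,\qquad b_S=\langle R\alpha_S,\alpha_{S^c}\rangle,$$
where $\alpha_S$ is the small quantum product of the insertions indexed by $S$. This has the shape of Fakhruddin's formula for $c_1(\V)$, with $R$ in place of the conformal weight. For $n=4$ it is a closed formula for all four-point invariants of $X$. Theorem \ref{genus} extends it to $\overline{\mathcal M}_{g,n}$.

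Examples are in Section \ref{examples}. In Section \ref{questions} we show that the equality $I=c_1\V(\g,\vec\lambda,\ell)$ fails in general, and that no operator $R$ exists for the flag variety $SL_3/B$. We do not know whether every GW divisor lies in the cone spanned by all conformal blocks divisors.

\subsection{Earlier work}
A conjecture originating in the published version of \cite{BG} compares the degree one GW divisors of $\op{Gr}(k,k+l)$ with critical level divisors for $\sL_{k+1}$. It was reduced to $n=4$, and proved under a column condition, in \cite{CGH}. Our results are of a different kind: they hold in all degrees, and for this Grassmannian the Lie algebra is $\sL_{k+l}$.

We work with a universal locus in $\Mb_{0,n}\times(G/B)^n$, whose study was suggested in \cite[Remark 0.1]{BG}. For a \emph{fixed} smooth pointed curve, the corresponding divisor on the stack of parabolic bundles was studied by Belkale in type A \cite{Bel}, and by Belkale and Kiers in general \cite{BKi}. The formulas \eqref{weights} for its weights and level are theirs \cite[Theorem 1.8]{BKi}, although we give a direct proof. They also construct rigid divisors of this form (Remark \ref{multone}), and in type A the rigid irreducible divisors are the F-line bundles analyzed in \cite{Bel}. What Sections \ref{sec1} and \ref{sec2} add is the variation of the curve, the resulting identities on $\Mb_{0,n}$, and the characterization in all types.

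Section \ref{sec3} draws on three known ideas. A semisimple theory is governed to first order by a single operator \cite{Giv,Tel}. Localized equivariant cohomology is generated by divisors, which permits reconstruction \cite{CKS}. For minuscule varieties the quantum Chevalley operator is a cyclic element of the dual Lie algebra \cite{GM,LT}.

\subsection{Preliminaries}
We work over $\C$, and $n\ge4$ in genus zero. Let $G$ be simple and simply connected, with Borel subgroup $B=TU$, Weyl group $W$ and longest element $w_0$. Write $\gamma_j$, $s_j$, $\omega_j$ for the simple roots, simple reflections and fundamental weights. Let $\theta$ be the highest root, $\rho=\sum\omega_j$ and $h^\vee=\rho(\theta^\vee)+1$. The invariant form with $(\theta,\theta)=2$ identifies rational weights and coweights.

Let $X=G/P$ with $B\subseteq P\ne G$, so that $H_2(X)$ is a quotient of the coroot lattice. The Schubert cells are $C_w=BwP/P$, with closures $X_w$. Define operators on $H^*(X)$ by
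$$\partial_j[X_w]=[X_{s_jw}]\ \text{ if }\dim X_{s_jw}>\dim X_w,\qquad \partial_j[X_w]=0\ \text{ otherwise.}$$

For effective $\beta$, the space $\Mb_{0,n}(X,\beta)$ is irreducible of the expected dimension \cite{FP,KP}. All fibers of $\eta:\Mb_{0,n}(X,\beta)\to\Mb_{0,n}$ have dimension $\dim X+c_1(X)\cdot\beta$ \cite[Lemma 1.5]{BG}. Given Schubert classes $\alpha_i=[X_{w_i}]$, the triple $(X,\beta,\vec\alpha)$ \emph{has codimension $c$} if
$$\textstyle\sum_i\op{codim}X_{w_i}=\dim X+c_1(X)\cdot\beta+c.$$
Its GW class is then $I^c_\beta(\vec\alpha)=\eta_*\prod_i\op{ev}_i^*\alpha_i\in A^c(\Mb_{0,n})$. The number $I^0_\beta(\vec\alpha)$ is the coefficient of $q^\beta[pt]$ in $\alpha_1\star\dots\star\alpha_n$. It counts maps from a fixed pointed $\PP^1$ that meet general translates of the $X_{w_i}$. A \emph{GW divisor} is a class $I^1_\beta(\vec\alpha)$.

Put $Y=(G/B)^n$. For dominant weights $\vec\lambda$, let $L_{\vec\lambda}$ be the line bundle on $Y$ with space of sections $(\bigotimes V_{\lambda_i})^*$, and let $\A^*_{\vec\lambda}=H^0(Y,L_{\vec\lambda})^G$. Suppose $\lambda_i(\theta^\vee)\le\ell$ for all $i$. By \cite[Lemma 2.5]{Fak}, $\V(\g,\vec\lambda,\ell)^*$ is a subbundle of the trivial bundle $\A^*_{\vec\lambda}\otimes\cO$ on $\Mb_{0,n}$. By \cite[Proposition 4.1]{Bea}, its fiber at distinct points $z=(z_1,\dots,z_n)$ of $\A^1$ is
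\begin{equation}\label{fiber}
\V(\g,\vec\lambda,\ell)^*_z=\Big\{s\in\A^*_{\vec\lambda}\ :\ s\circ\Big(\sum_i z_ie_\theta^{(i)}\Big)^{\ell+1}=0\Big\},
\end{equation}
where $e_\theta^{(i)}$ is a highest root vector acting on the $i$th factor. At level zero, $\V(\g,\vec0,0)=\cO$.

\section{GW divisors are quotients of conformal blocks bundles}\label{sec1}

To a triple $(X,\beta,\vec\alpha)$ of codimension one we attach weights and a level:
\begin{equation}\label{weights}
\lambda_i=\sum_j I^0_\beta(\alpha_1,\dots,\partial_j\alpha_i,\dots,\alpha_n)\,\omega_j,\qquad
\ell=I^0_{\beta+\theta^\vee}(\alpha_1,\dots,\alpha_n,[X_{s_\theta w_0}]).
\end{equation}

\begin{theorem}\label{quotient}
Let $X=G/P$, let $(X,\beta,\vec\alpha)$ have codimension one, and put $I=I^1_\beta(\vec\alpha)$. Then $\lambda_i(\theta^\vee)\le\ell$ for all $i$, and on $\Mb_{0,n}$ there is a surjection
$$\V(\g,\vec\lambda,\ell)\longrightarrow\cO(I),$$
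canonical up to a scalar. In particular $I=c_1\V(\g,\vec\lambda,\ell)$ whenever this bundle has rank one.
\end{theorem}

The proof needs two lemmas.

\subsection{The level of an invariant}
Let $u(t)=\exp(te_\theta)$, and let $v_\lambda\in V_\lambda$ be a highest weight vector.

\begin{definition}
The \emph{level} $\lev_z(s)$ of a nonzero $s\in\A^*_{\vec\lambda}$ is the degree in $t$ of the polynomial $s\big(\bigotimes_i u(tz_i)g_iv_{\lambda_i}\big)$, for general $g_1,\dots,g_n\in G$.
\end{definition}

Levels add when sections are multiplied. Since the vectors $\bigotimes g_iv_{\lambda_i}$ span $\bigotimes V_{\lambda_i}$, the condition in \eqref{fiber} says exactly that $\lev_z(s)\le\ell$.

\begin{lemma}\label{bound}
For every $i$, one has $\lambda_i(\theta^\vee)\le\lev_z(s)$.
\end{lemma}

\begin{proof}
Take $i=1$. By invariance $s(v_{\lambda_1}\otimes\,\cdot\,)\ne0$. So $s$ is nonzero on a tensor product of irreducible submodules for the subgroup $SL_2$ attached to $\theta$, with highest weights $j_1=\lambda_1(\theta^\vee),j_2,\dots,j_n$. Evaluate $s$ on the translates of their lowest weight vectors by $u(x_1),\dots,u(x_n)$. The result is a nonzero polynomial $F(x)$, homogeneous of degree $J=\frac12\sum j_i$. As $F(x+tz)=t^JF(z+x/t)$, we get $\lev_z(s)\ge J-\op{mult}_zF$.

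Now $F$ is an $SL_2$-invariant section of $\cO(j_1,\dots,j_n)$ on $(\PP^1)^n$, so its multiplicity may be computed after moving $z_1$ to $\infty$. The restriction of $F$ to $x_1=\infty$ is a nonzero polynomial of degree $J-j_1$. Hence $\op{mult}_zF\le J-j_1$.
\end{proof}

\subsection{Modifying a map at infinity}
The space $\op{Mor}_\beta$ of maps $\PP^1\to X$ of degree $\beta$ is irreducible of dimension $\dim X+c_1(X)\cdot\beta$. Let $\op{Mor}_\beta(w)$ be the locus where $f(\infty)\in C_w$. Evaluation at $\infty$ is $G$-equivariant and $P$ is connected, so evaluation is a fiber bundle with irreducible fibers. Thus $\op{Mor}_\beta(w)$ is irreducible, of the same codimension as $X_w$. Given $f$ and $t$, define a new map by $f_t(\zeta)=u(t\zeta)f(\zeta)$.

\begin{lemma}\label{hecke}
The assignment $(t,f)\mapsto f_t$ is a birational morphism
$$\mathbb G_m\times\op{Mor}_\beta(w_0)\longrightarrow\op{Mor}_{\beta+\theta^\vee}(s_\theta w_0).$$
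\end{lemma}

\begin{proof}
Let $\omega$ be any dominant weight that embeds $X$ in $\PP(V_\omega)$, and put $m=\omega(\theta^\vee)$. Then $f$ is given by a nowhere vanishing polynomial $F:\A^1\to V_\omega$ of degree $\omega(\beta)$. Its leading coefficient is $gv$, with $g\in U$ and $v$ a lowest weight vector. The operator $e_\theta$ commutes with $U$ and satisfies $e_\theta^{m+1}=0$, and $e_\theta^mv$ is a nonzero vector of weight $s_\theta w_0\omega$. So for $t\ne0$ the nowhere vanishing polynomial $u(t\zeta)F(\zeta)$ has degree $\omega(\beta)+m$, with leading coefficient proportional to $ge_\theta^mv$. This shows that $f_t$ lies in the stated target.

If $f_t=f'_{t'}$ then $f'=f_{t-t'}$, and comparing degrees gives $t=t'$. So the morphism is injective, and it remains to compare dimensions.

Let $\gamma$ run over the roots of the unipotent radical of $P$. Since $s_\theta w_0=w_0s_\theta$, the codimension of $X_{s_\theta w_0}$ is the number of $\gamma$ with $s_\theta\gamma<0$, that is, with $\gamma(\theta^\vee)>0$. One has $\gamma(\theta^\vee)\in\{0,1\}$, except that $\theta(\theta^\vee)=2$. Therefore
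\begin{equation}\label{codim}
\op{codim}X_{s_\theta w_0}=\textstyle\sum_\gamma\gamma(\theta^\vee)-1=c_1(X)\cdot\theta^\vee-1,
\end{equation}
and source and target have the same dimension.
\end{proof}

\subsection{The universal locus}\label{universal}
Let $\mathcal X_w=\{(gB,x):x\in gX_w\}\subset G/B\times X$, and set
$$Z=\{(f,y)\in\Mb_{0,n}(X,\beta)\times Y:\ (y_i,\op{ev}_i(f))\in\mathcal X_{w_i}\text{ for all }i\}.$$
This is a Zariski locally trivial bundle over $\Mb_{0,n}(X,\beta)$ whose fiber is a product of Schubert varieties. For a triple of codimension one, $Z$ is therefore irreducible, and all fibers of $Z\to\Mb_{0,n}$ have dimension $\dim Y-1$. So
$$\cE=(\eta\times\op{id})_*[Z]$$
is an effective divisor on $\Mb_{0,n}\times Y$, possibly zero, that contains no fiber $\{x\}\times Y$.

For general $z$, the fiber $Z_z$ is reduced and its part over $\op{Mor}_\beta(w_0)$ is dense. Hence $Z_z$ is irreducible, and $\cE_z$, which is the pushforward of $[Z_z]$, is a multiple of a prime divisor.

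\begin{proof}[Proof of Theorem \ref{quotient}]
Over the base point of $G/B$, the fiber of $\mathcal X_w$ is $X_w$. Over the Schubert curve $P_j/B$ it restricts to $P_j\times^BX_w$, whose class pushes forward to $\partial_j[X_w]$. So its K\"unneth decomposition is
$$[\mathcal X_w]=1\otimes[X_w]+\sum_jc_1(L_{\omega_j})\otimes\partial_j[X_w]+(\text{terms of codimension}\ge2\text{ on }G/B).$$
The class of $Z$ is the product of the pullbacks of the $[\mathcal X_{w_i}]$. Pushing forward gives
\begin{equation}\label{classE}
\cO(\cE)=\cO(I)\boxtimes L_{\vec\lambda}.
\end{equation}
Let $s$ be an equation of $\cE$. It is $G$-invariant, as $\cE$ is invariant and $G$ has no characters. Its restriction $s_x$ to every fiber $\{x\}\times Y$ is nonzero. Thus $s$ exhibits $\cO(-I)$ as a subbundle of $\A^*_{\vec\lambda}\otimes\cO$.

We claim that
\begin{equation}\label{exactlevel}
\lev_z(s_z)=\ell\quad\text{for general }z.
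\end{equation}
Let $a:\A^1\times Y\to Y$ send $(t,y)$ to $(u(-tz_i)y_i)_i$. By definition, $\lev_z(s_z)$ is the degree of the divisor $a^*\cE_z$ over the second factor. This is the degree of
$$\A^1\times Z_z\longrightarrow Y,\qquad(t,f,y')\longmapsto y=(u(tz_i)y'_i)_i.$$
Here $f(z_i)\in y_i'X_{w_i}$ if and only if $f_t(z_i)\in y_iX_{w_i}$. So by Lemma \ref{hecke}, $\A^1\times Z_z$ is birational over $Y$ to
$$\{(f',y)\in\op{Mor}_{\beta+\theta^\vee}(s_\theta w_0)\times Y:\ f'(z_i)\in y_iX_{w_i}\text{ for all }i\}.$$
A general $(n+1)$-tuple of flags can be translated so that the last is the standard flag. The degree of this variety over $Y$ is therefore the number $\ell$ of \eqref{weights}, which proves \eqref{exactlevel}.

Lemma \ref{bound} now gives $\lambda_i(\theta^\vee)\le\ell$. By \eqref{fiber}, the subbundle $\cO(-I)$ lies in the subbundle $\V(\g,\vec\lambda,\ell)^*$ at the general point, and hence everywhere. Dualizing gives the surjection.
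\end{proof}

\section{Conformal blocks of rank one}\label{sec2}

\begin{definition}
A bundle $\V(\g,\vec\mu,k)$ is \emph{rigid} if $\V(\g,m\vec\mu,mk)$ has rank one for all $m\ge1$. Let $P$ be maximal, with fundamental weight $\omega_P$. A triple $(G/P,\beta,\vec\alpha)$ of codimension one and degree $d=\omega_P(\beta)$ is \emph{destabilizing} if its weights and level \eqref{weights} satisfy
\begin{equation}\label{destab}
\sum_i(\lambda_i,w_i\omega_P)>\ell d.
\end{equation}
\end{definition}

\begin{theorem}\label{rankone}\
\begin{enumerate}
\item For a destabilizing triple, $\V(\g,\vec\lambda,\ell)$ is rigid and $I^1_\beta(\vec\alpha)=c_1\V(\g,\vec\lambda,\ell)$.
\item If $\V(\g,\vec\mu,k)$ is rigid, then its first Chern class is a sum, possibly empty, of GW divisors of destabilizing triples for $G$.
\end{enumerate}
So rigid bundles and destabilizing triples generate the same semigroup in $\op{Pic}(\Mb_{0,n})$.
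\end{theorem}

In type A every bundle of rank one is rigid, by the quantum form of Fulton's conjecture (see \cite[Remark 8.5]{BKu} and \cite{Bel}). This gives the following.

\begin{corollary}\label{typeA}
The first Chern class of any rank one conformal blocks bundle for $\sL_N$, at any level, is a sum of GW divisors of Grassmannians $\op{Gr}(k,N)$.
\end{corollary}

\subsection{Semistability}
Fix $z\in\op{M}_{0,n}$, a level $k>0$, dominant weights with $\mu_i(\theta^\vee)\le k$, and $y\in Y$. Let $P$ be maximal, and let $f:\PP^1\to G/P$ have degree $d$, with $f(z_i)\in y_iC_{w_i}$. Its \emph{parabolic degree} is $\sum_i(\mu_i,w_i\omega_P)-kd$. The point $y$ is \emph{unstable} if some such $f$ has positive parabolic degree.

The next lemma belongs to the standard theory of parabolic bundles \cite[Section 2]{TW}, \cite[Section 5]{BKu}. Those sources assume $\mu_i(\theta^\vee)<k$, so we go through the argument with equality allowed.

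\begin{lemma}\label{ss}\
\begin{enumerate}
\item The point $y$ is unstable if and only if all elements of $\V(\g,m\vec\mu,mk)^*_z$ vanish at $y$, for all $m\ge1$.
\item If $y$ is unstable, then for some maximal $P$ there is a map $\PP^1\to G/P$ of positive parabolic degree that is the only map to $G/P$ of that parabolic degree.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the stack of $G$-bundles on $\PP^1$ with Borel reductions at the $z_i$. By \cite{LS,Sor}, its line bundles $\mathcal B(\vec\mu,k)$ are indexed by weights and a level, and restriction to trivial bundles identifies $H^0(\mathcal P,\mathcal B(\vec\mu,k))$ with $\V(\g,\vec\mu,k)^*_z$. Consider a point of $\mathcal P$ induced from a $T$-bundle $\cF$ with $\deg\cF(\chi)=-\chi(\nu)$ for all characters $\chi$, and with flags $w_i^{-1}B$. There $T$ acts on the fiber of $\mathcal B(\vec\mu,k)$ by the character
\begin{equation}\label{character}
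k\nu-\textstyle\sum_iw_i^{-1}\mu_i.
\end{equation}
As $\nu$ and the $w_i$ vary, these characters determine $(\vec\mu,k)$.

A $P$-reduction degenerates a point of $\mathcal P$, equivariantly over $\A^1$, to a bundle induced from the Levi subgroup. The weight of $\mathbb G_m$ on $\mathcal B(\vec\mu,k)$ at the limit is obtained by pairing \eqref{character} with $\omega_P$, so it is a negative multiple of the parabolic degree \cite[Section 5]{BKu}. A section that is nonzero at the original point forces this weight to be nonnegative. This proves ``only if'' in (1).

Choose a large multiple $N$ of $k$ such that each $\nu_i=N\mu_i/k$ is a cocharacter. Let $p:C\to\PP^1$ be the cover with group $\Gamma=(\mathbb Z/N)^{n-1}$ that is ramified to order $N$ over each $z_i$. Given a point $\cF$ of $\mathcal P$, take a frame $e$ near $z_i$ adapted to the flag. Modify $p^*\cF$ at each point over $z_i$ by declaring $e\tau^{-\nu_i}$ to be a frame, where $\tau$ is a local parameter on $C$. Two choices of $e$ differ by an element of the Iwahori subgroup of $G[[\tau^N]]$. Conjugation by $\tau^{\nu_i}$ carries that subgroup into $G[[\tau]]$, because $0\le\gamma(\nu_i)\le N$ for all positive roots $\gamma$. We obtain a $\Gamma$-equivariant bundle $\widetilde\cF$, and a morphism $\phi:\mathcal P\to\op{Bun}_G(C)$.

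The $P$-reductions of $\cF$ correspond to the $\Gamma$-invariant $P$-reductions of $\widetilde\cF$. Each gives a line subbundle of $\widetilde\cF(V_{\omega_P})$. Choosing $e$ so that the reduction is constantly $w_iP$ near $z_i$, one reads off that the degree of this subbundle is $|\Gamma|/k$ times the parabolic degree. In the same way, the $T$-bundle above goes to one of type $\tilde\nu=\frac{|\Gamma|}k(k\nu-\sum w_i^{-1}\mu_i)$. By Riemann-Roch, $T$ acts there on $\Theta=\det R\Gamma(C,\ad\widetilde\cF)^{-1}$ by $2h^\vee\tilde\nu$. Comparison with \eqref{character} shows that $\phi^*\Theta$ is a positive power of $\mathcal B(\vec\mu,k)$.

Now let $\cF$ be the trivial bundle with flags $y$. The Harder-Narasimhan reduction of $\widetilde\cF$ is unique, hence $\Gamma$-invariant. So $y$ is unstable exactly when $\widetilde\cF$ is. If $y$ is not unstable, then $\ad\widetilde\cF$ is a semistable vector bundle \cite{RR}, and some theta function, a section of a positive power of $\Theta$, is nonzero at it \cite{Fal}. Its pullback by $\phi$ proves ``if'' in (1).

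If $y$ is unstable, let $Q$ and $\xi$ be the parabolic subgroup and the dominant slope of the Harder-Narasimhan reduction. Take a maximal $P\supseteq Q$, with simple root $\gamma_P$, so that $\gamma_P(\xi)>0$. By \cite{RR}, $\widetilde\cF(V_{\omega_P})$ is filtered by semistable bundles whose slopes are the values $\chi(\xi)$ on the weights $\chi$. Every weight other than $\omega_P$ is at most $\omega_P-\gamma_P$. The highest weight line is therefore the only line subbundle of degree $\omega_P(\xi)>0$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{rankone}}
\emph{Part} (1). The inequality forces $\vec\lambda\ne0$. For general $z$, write $\cE_z=eE$ with $E$ prime and $e\ge1$. An equation $s_0$ of $E$ is invariant, and by \eqref{classE} and \eqref{exactlevel} it has weights $\vec\lambda/e$ and level $\ell/e$. By \eqref{destab}, the general point of $E$ is unstable for these data.

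By Lemma \ref{ss}(1), every element of $\V(\g,m\vec\lambda/e,m\ell/e)^*_z$ is divisible by $s_0$. Levels add, so the quotient lies in the corresponding space for $m-1$. By induction the space is spanned by $s_0^m$. Hence $\V(\g,\vec\lambda,\ell)$ is rigid, and Theorem \ref{quotient} gives the equality.

\emph{Part} (2). Put $\V=\V(\g,\vec\mu,k)$. The subbundle $\V^*\subset\A^*_{\vec\mu}\otimes\cO$ defines an invariant section $s$ of $\V\boxtimes L_{\vec\mu}$, whose divisor contains no fiber $\{x\}\times Y$. Let $\mathcal D$ be a prime component of this divisor. By \eqref{classE}, it suffices to show that $\mathcal D$ is the divisor $\cE$ of a destabilizing triple.

The equation $s'$ of $\mathcal D$ is invariant. Its weights $\vec\lambda'$ are not all zero, since $\mathcal D$ contains no fiber. Let $\ell'$ be its level at general $z$, so that $\lambda_i'(\theta^\vee)\le\ell'$ by Lemma \ref{bound}. Multiplication by $(s/s')^m$ embeds $\V(\g,m\vec\lambda',m\ell')^*_z$ in $\V(\g,m\vec\mu,mk)^*_z$ for general $z$. So $\V(\g,m\vec\lambda',m\ell')^*$ has rank one, and each of its fibers is spanned by $(s')^m$. By Lemma \ref{ss}(1), the part of $\mathcal D$ over $\op{M}_{0,n}$ is exactly the unstable locus for $(\vec\lambda',\ell')$.

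Consider the countably many data $(P,d,\vec w)$ with $P$ maximal and $\sum(\lambda_i',w_i\omega_P)>\ell'd$. For each, form the irreducible variety $Z$ of Section \ref{universal}. Let $Z^\circ\subset Z$ be the open set where the domain is smooth and the marked points map to the open Schubert cells. Each $Z^\circ$ maps into $\mathcal D$. By Lemma \ref{ss}(2), every point of $\mathcal D$ over $\op{M}_{0,n}$ has exactly one preimage in some $Z^\circ$.

For each $Z^\circ$, the set of points with exactly one preimage is constructible. As $\C$ is uncountable, one of these sets is dense in $\mathcal D$. For that choice $Z\to\mathcal D$ is birational, so the triple has codimension one and $\cE=\mathcal D$. By \eqref{classE} and \eqref{exactlevel} its weights and level are $(\vec\lambda',\ell')$, and so it is destabilizing. \qed

\begin{remark}\label{multone}
Another test for rigidity comes from \cite[Theorem 1.9]{BKi}. Suppose $P$ is maximal, and one of the numbers $I^0_\beta(\alpha_1,\dots,\partial_j\alpha_i,\dots,\alpha_n)$ equals one and is quantum Levi-movable, a condition that is automatic for cominuscule $X$. Then $\V(\g,\vec\lambda,\ell)$ is rigid. So by Theorem \ref{quotient}, for cominuscule $X$ one has $I^1_\beta(\vec\alpha)=c_1\V(\g,\vec\lambda,\ell)$ as soon as one coefficient of one $\lambda_i$ equals one.
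\end{remark}

\section{Classes of GW divisors}\label{sec3}

Recall that $X=G/P$ is \emph{cominuscule} if $P$ is maximal and its simple root occurs in $\theta$ with coefficient one. For such $X$, let $\star$ be the small quantum product at $q=1$, let $\langle\ ,\ \rangle$ be the Poincar\'e pairing, and let $\alpha_S$ be the $\star$-product of the $\alpha_i$ with $i\in S$. Define
\begin{equation}\label{R}
R=\frac1{h^\vee}\sum_j(\rho,\omega_j)\,\partial_j.
\end{equation}

\begin{theorem}\label{formula}
Let $X$ be cominuscule, and let $(X,\beta,\vec\alpha)$ have codimension one. Put $b_S=\langle R\alpha_S,\alpha_{S^c}\rangle$. Then $b_S=b_{S^c}$, and
$$I^1_\beta(\vec\alpha)=\sum_{i=1}^nb_{\{i\}}\psi_i-\sum_{\{S,S^c\}}b_S\,\delta_S,$$
where the second sum has one term for each boundary divisor of $\Mb_{0,n}$.
\end{theorem}

By \eqref{weights}, the coefficient of $\psi_i$ is $(\rho,\lambda_i)/h^\vee$. This is the derivative at $m=0$ of the conformal weight $(m\lambda_i,m\lambda_i+2\rho)/2(m\ell+h^\vee)$.

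The cohomology of $X$ is usually not generated by divisors, so the recursion of \cite[Proposition 2.5]{BG} does not determine the four-point numbers. We first find them equivariantly, and then take a limit.

\subsection{Four-point numbers for any $G/P$}
In this subsection $X=G/P$ is arbitrary. Specialize the equivariant parameters of the $T$-equivariant small quantum cohomology to $t\in\op{Lie}(T)$, and the quantum parameters to nonzero numbers. Using the Schubert basis, we get a product and a pairing on $V=H^*(X,\C)$. Define $\Phi:V^{\otimes3}\to V$ by letting $\langle\Phi(a,b,c),c'\rangle$ be the sum over $\beta$ of $q^\beta$ times the equivariant four-point invariant of $a,b,c,c'$. All of these structures are polynomial in $t$, and at $t=0$ they are the usual ones.

The operation $\Phi$ is symmetric and vanishes if one argument is $1$. Differentiating the associativity of the big quantum product gives
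\begin{equation}\label{cocycle}
\Phi(ab,b',c)+\Phi(a,b,c)\,b'=\Phi(a,bb',c)+a\,\Phi(b,b',c).
\end{equation}
Let $H$ be a $G$-equivariant ample class. Let $A=\sum q^\beta A^{(\beta)}$ be multiplication by $H$, and put $\dot A=\sum(H\cdot\beta)q^\beta A^{(\beta)}$. The divisor axiom gives $\Phi(H,H,c)=\dot Ac$.

We identify elements of $V$ with their multiplication operators. For $D\in\op{End}(V)$, put
\begin{align*}
\Phi_D(a,b,c)&=[[[D,a],b],c](1)\\
&=D(abc)-aD(bc)-bD(ac)-cD(ab)\\
&\qquad+abD(c)+acD(b)+bcD(a)-abcD(1).
\end{align*}

\begin{proposition}\label{fourpoint}
Suppose that $A$ has distinct eigenvalues, and that $[[D,A],A]-\dot A$ commutes with $A$. Then $\Phi=\Phi_D$.
\end{proposition}

\begin{proof}
The first hypothesis implies that $H$ generates the algebra $V$, and that every operator commuting with $A$ is a multiplication.

The operation $\Phi_D$ is symmetric and vanishes if one argument is $1$. Setting $D_c=[D,c]-[D,c](1)$, we have $\Phi_D(a,b,c)=D_c(ab)-aD_c(b)-bD_c(a)$, so $\Phi_D$ satisfies \eqref{cocycle}. Since multiplications commute and $\dot A(1)=0$,
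$$\Phi_D(H,H,c)=[\dot A,c](1)=\dot Ac.$$
Thus $\Psi=\Phi-\Phi_D$ satisfies $\Psi(H,\cdot,H)=0$.

Suppose $\Psi(H,\cdot,c)=0$ for some $c$. Then \eqref{cocycle} gives $\Psi(Hb,b',c)=H\Psi(b,b',c)$. Starting from $b=1$, we conclude that $\Psi(\cdot,\cdot,c)=0$. Taking $c=H$ shows that $\Psi(H,\cdot,\cdot)=0$. The argument then applies to every $c$.
\end{proof}

\begin{remark}\label{generic}
By the equivariant quantum Chevalley formula \cite{Mih}, $A$ is the sum of an operator independent of $t$ and a diagonal operator whose entries are distinct linear forms in $t$. So $A$ has distinct eigenvalues for general $t$. Then $\op{End}(V)$ is the direct sum of the kernel and the image of $(\ad A)^2$, and a suitable $D$ exists. Proposition \ref{fourpoint} therefore computes the four-point numbers of every $G/P$ by linear algebra from the Chevalley formula. In general $D$ has poles.
\end{remark}

\subsection{The cominuscule Chevalley operator}
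Let $X$ be cominuscule, let $H$ be the ample generator, and set $q=1$. The coweight $x$ corresponding to $\omega_P$ is minuscule: $\gamma(x)\in\{0,\pm1\}$ for all roots $\gamma$. Write $v_{wx}=[X_w]$, and $v_\nu=0$ for $\nu\notin Wx$. Put $\gamma_0=-\theta$, and define
$$e_jv_\nu=v_{\nu+\gamma_j^\vee}\ \ (j\ge0),\qquad f_jv_\nu=v_{\nu-\gamma_j^\vee}\ \ (j\ge1),\qquad Kv_\nu=\rho(\nu)v_\nu.$$
Thus $f_j=\partial_j$. For $j\ge1$, the $e_j$ and $f_j$ are the Chevalley generators of the dual Lie algebra $\g^\vee$ in its minuscule representation $V$, and $[e_j,f_j]v_\nu=\gamma_j(\nu)v_\nu$. Since $\dim X_w=\rho(x)-\rho(wx)$, the operator $K$ is codimension minus $\frac12\dim X$. With \eqref{codim}, the same formula gives $c_1(X)=h^\vee H$. We write $A_t$ for $A$ at the parameter $t$.

\begin{lemma}\label{lie}\
\begin{enumerate}
\item $R$ is self-adjoint, and $R(1)=0$.
\item $\dot A=e_0$, and $[[R,A_0],A_0]=e_0-A_0/h^\vee$.
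\item There is a semisimple Lie algebra $\kk\subset\op{End}(V)$ containing $R$, $e_0$ and every $A_t$, in which $A_0$ is regular semisimple.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The class dual to $v_\nu$ is $v_{w_0\nu}$. So the adjoint of $f_j$ is $f_{j'}$, where $\gamma_{j'}=-w_0\gamma_j$, and $(\rho,\omega_j)=(\rho,\omega_{j'})$. Also $R$ lowers codimension, so $R(1)=0$.

(2) In the Chevalley formula \cite{Mih}, the terms of $A_0v_\nu$ come from roots $\gamma$ with $\gamma(\nu)=1$, and they have the form $c\,v_{\nu-\gamma^\vee}$ with $c=2/(\gamma,\gamma)$. A classical term occurs when $\rho(\gamma^\vee)=-1$, that is, when $-\gamma$ is simple. A quantum term, of degree $c$, occurs when $\rho(\gamma^\vee)=ch^\vee-1$. As $\rho(\gamma^\vee)=c(\rho,\gamma)\le c(h^\vee-1)$, this happens only for $\gamma=\theta$. Hence $\dot A=e_0$, and
$$A_0=e+e_0,\qquad e=\sum_{j\ge1}\frac2{(\gamma_j,\gamma_j)}\,e_j.$$
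Moreover $A_t-A_0$ lies in the Cartan subalgebra of $\g^\vee$.

For $j\ge1$ one has $[e_0,f_j]=0$. Indeed $(\gamma_0,\gamma_j)\le0$, so each of $e_0f_jv_\nu$ and $f_je_0v_\nu$ is nonzero exactly when $\gamma_0(\nu)=-1$, $\gamma_j(\nu)=1$ and $(\gamma_0,\gamma_j)=0$. Using $\sum_j(\rho,\omega_j)\gamma_j^\vee=\rho$, we get
$$[R,A_0]=[R,e]=-K/h^\vee.$$
Finally $[K,A_0]=e-(h^\vee-1)e_0=A_0-h^\vee e_0$, which gives (2).

(3) If $G$ is simply laced, take $\kk=\g^\vee$. If $G$ has type $B_m$, then $\g^\vee=\mathfrak{sp}(V)$, and we take $\kk=\sL(V)$. If $G$ has type $C_m$, then $V$ is the spin representation of $\g^\vee=\sO_{2m+1}$, and we take $\kk=\sO_{2m+2}=\g^\vee\oplus\C^{2m+1}$, acting by a half-spin representation. No other types occur.

We check that $e_0\in\kk$, which is clear in type $B_m$. In the other cases the $\g^\vee$-module $\kk$ has a lowest weight vector of weight $-\theta^\vee$. An endomorphism of $V$ of that weight which commutes with all $f_j$ is determined by its value on $v_x$, and this value lies in $\C v_{x-\theta^\vee}$. So the lowest weight vector is proportional to $e_0$.

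In each case the principal nilpotent $e$ of $\g^\vee$ is regular in $\kk$: its Jordan type is $(2m)$ in $\sL_{2m}$, and $(2m+1,1)$ in $\sO_{2m+2}$. Now $\tau^{-1}\op{Ad}(\tau^K)A_0=e+\tau^{-h^\vee}e_0$ tends to $e$ as $\tau\to\infty$. Regularity is an open condition, so $A_0$ is regular. It is semisimple because the algebra $(V,\star)$ is semisimple \cite{CMP}.
\end{proof}

\subsection{Proof of Theorem \ref{formula}}
For $t$ near $0$, the element $A_t$ is regular semisimple in $\kk$. So the projection $\pi_t$ of $\kk$ onto the kernel of $\ad A_t$, along its image, is holomorphic in $t$. Inverting $\ad A_t$ on its image, set
$$R_t=\pi_t(R)+(\ad A_t)^{-2}(1-\pi_t)(e_0).$$
This is holomorphic near $0$, and $R_0=R$ by Lemma \ref{lie}(2). The operator $[[R_t,A_t],A_t]-e_0=-\pi_t(e_0)$ commutes with $A_t$. By Proposition \ref{fourpoint} and Remark \ref{generic}, $\Phi=\Phi_{R_t}$ for general small $t$. Letting $t\to0$, we obtain
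\begin{equation}\label{limit}
\Phi=\Phi_R\quad\text{at }t=0.
\end{equation}

Let $F$ be the F-curve of a partition $N_1\sqcup\dots\sqcup N_4$ of the marked points. The factorization formula \cite[Proposition 2.2]{BG} reads
$$I^1_\beta(\vec\alpha)\cdot F=\langle\Phi(\alpha_{N_1},\alpha_{N_2},\alpha_{N_3}),\alpha_{N_4}\rangle,$$
since by homogeneity only total degree $\beta$ contributes on the right. By \eqref{limit} and Lemma \ref{lie}(1), this equals
$$b_{N_1}+b_{N_2}+b_{N_3}+b_{N_4}-b_{N_1\cup N_2}-b_{N_1\cup N_3}-b_{N_2\cup N_3}.$$
That is also the degree on $F$ of $\sum b_{\{i\}}\psi_i-\sum b_S\delta_S$. A divisor class on $\Mb_{0,n}$ is determined by its degrees on F-curves. \qed

\subsection{Higher genus}
In genus $g$, GW classes are defined with the virtual fundamental class. They have codimension one when $\sum\op{codim}X_{w_i}=(1-g)\dim X+c_1(X)\cdot\beta+1$. Let $\epsilon=\sum_\nu v_\nu\star v_{w_0\nu}$, so that $\langle\epsilon,a\rangle=\tr(a)$. With all products taken for $\star$, put
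$$b_{h,S}=\langle R(\epsilon^h\alpha_S),\epsilon^{g-h}\alpha_{S^c}\rangle,\qquad b_{\rm irr}=\tr\big(R\circ\epsilon^{g-1}\alpha_1\cdots\alpha_n\big).$$

\begin{theorem}\label{genus}
Let $X$ be cominuscule and $g,n\ge1$. In $\op{Pic}(\overline{\mathcal M}_{g,n})_{\mathbb Q}$, the codimension one GW class with insertions $\vec\alpha$ is
$$b_{\rm irr}(6\lambda-\delta_{\rm irr})+\sum_ib_{0,\{i\}}\psi_i-\sum b_{h,S}\,\delta_{h,S}.$$
Here $\lambda$ is the Hodge class, and the last sum has one term for each separating boundary divisor.
\end{theorem}

\begin{proof}
As $(V,\star)$ is semisimple, Teleman's theorem applies \cite{Tel}. We use the conventions of \cite[Sections 2 and 3]{PPZ}. The theorem expresses the GW classes through a series $1+R^{(1)}z+R^{(2)}z^2+\cdots$ of operators, where $R^{(1)}$ is self-adjoint and
\begin{equation}\label{homog}
[R^{(2)},h^\vee A_0]=(1+K)R^{(1)}.
\end{equation}
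Put $D=-R^{(1)}$, and let $b^D$ denote the numbers $b$ formed with $D$ in place of $R$. The codimension one part of Teleman's formula is
\begin{equation}\label{firstorder}
\sum_ib^D_{0,\{i\}}\psi_i-\sum b^D_{h,S}\delta_{h,S}-b^D_{\rm irr}\delta_{\rm irr}-\langle D(1),\epsilon^g\alpha_1\cdots\alpha_n\rangle\kappa_1.
\end{equation}
On $\Mb_{0,4}$ this says $\Phi=\Phi_D$, so $\Phi_{R-D}=0$ by \eqref{limit}. For distinct primitive idempotents $p,p'$ we have $p'\Phi_{R-D}(p,p,p)=p'(R-D)(p)$. Hence $R-D$ is multiplication by some $c\in V$.

Multiply \eqref{homog} by $a\in V$ and take traces, to get $\tr\big(a(1+K)(c-R)\big)=0$. The operator $K$ is skew-adjoint, while $a$, $c$ and $R$ are self-adjoint. So $\tr(aKc)=0$, and $\tr(aKR)=\frac12\tr(a[K,R])=-\frac12\tr(aR)$. It follows that $\tr(ac)=\frac12\tr(aR)$.

Substitute $D=R-c$ in \eqref{firstorder}. The terms coming from $R$ give the stated class, apart from the multiple of $\lambda$. Write $\delta$ for the total boundary. By Mumford's relation, the terms coming from $c$ add up to
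$$\tr(\epsilon^{g-1}\alpha_1\cdots\alpha_nc)\Big(\kappa_1-\sum\psi_i+\delta\Big)=\tfrac12b_{\rm irr}\cdot12\lambda.$$
This proves the formula in $H^2(\overline{\mathcal M}_{g,n},\mathbb Q)$, which is $\op{Pic}(\overline{\mathcal M}_{g,n})_{\mathbb Q}$.
\end{proof}

\section{Projective space, Grassmannian and quadric examples}\label{examples}

\subsection{Projective space}
View $\PP^r$ as the space of hyperplanes in $\C^{r+1}$. Take $\alpha_i=H^{m_i}$ with $\sum m_i=(r+1)(d+1)$. Then \eqref{weights} gives $\lambda_i=\omega_{m_i}$ and $\ell=1$, where $\omega_0=0$. The left side of \eqref{destab} is $\sum m_i/(r+1)=d+1$, so every such triple is destabilizing. Theorem \ref{rankone}(1) becomes \cite[Proposition 3.1]{BG}.

\subsection{Grassmannians}
Index the Schubert classes $\sigma_\mu$ of $\op{Gr}(k,k+l)$ by diagrams with at most $k$ rows and $l$ columns. The content $c$ of a box is its column number minus its row number, and $\partial_{l-c}$ removes a box of content $c$. Summing over removable boxes,
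$$R\sigma_\mu=\sum_{\square}\frac{(k+c(\square))(l-c(\square))}{2(k+l)}\,\sigma_{\mu-\square}.$$
So Theorem \ref{formula} expresses every GW divisor of a Grassmannian, in every degree, by quantum Littlewood-Richardson numbers.

For an identity at level two, take $\op{Gr}(2,5)$ in degree $d\ge1$, with three insertions $\sigma_1$, $d+2$ insertions $\sigma_3$ and $d-1$ insertions $\sigma_{11}$. Here $[X_{s_\theta w_0}]=\sigma_{31}$. By the quantum Pieri rule, these insertions receive the weights $\omega_3$, $2\omega_1$ and $2\omega_4$, and $\ell=2$. By Remark \ref{multone}, the GW divisor is
$$c_1\V\big(\sL_5,\{\omega_3^{\,3},(2\omega_1)^{d+2},(2\omega_4)^{d-1}\},2\big).$$

\subsection{Quadrics}\label{quadrics}
On a quadric $Q_r$ with $r\ge3$ one has $h^\vee=r$ and $H^{\star(r+1)}=4qH$. From $[e,R]=K/r$ we get $R(H^a)=\frac{a(r+1-a)}{2r}H^{a-1}$ for $1\le a\le r$. Let $\varphi$ be the function of period $r$ with $\varphi(a)=a(r+1-a)$ for $1\le a\le r$. Suppose $1\le a_i<r$ and $\sum a_i=r(d+1)+1$. Then Theorem \ref{formula} gives
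$$I^1_d(H^{a_1},\dots,H^{a_n})=\frac{4^d}r\Big(\sum_i\varphi(a_i)\psi_i-\sum_{\{S,S^c\}}\varphi\big(\textstyle\sum_{i\in S}a_i\big)\delta_S\Big).$$
For conics in $Q_3$ through two points and meeting two lines, the theorem gives $\frac12+\frac12+\frac13+\frac13-0-\frac13-\frac13=1$, in agreement with \cite[Section 4.1.1]{BG}.

Now let $r=2m-1$. Take a triple of codimension one and degree $d$, in which $2d+1$ insertions are linear spaces $\PP^{j_i-1}$ with $2\le j_i\le m$, and the others are $H^{j_i}$ with $1\le j_i<m$. Then \eqref{weights} gives $V_{\lambda_i}=\bigwedge^{j_i}\C^{2m+1}$ and $\ell=2$, and \eqref{destab} reads $2d+1>2d$. The GW divisor is therefore $c_1\V(\sO_{2m+1},\vec\lambda,2)$.

\section{Two related questions}\label{questions}

\subsection{The cone of conformal blocks divisors}
Theorem \ref{quotient} cannot be strengthened to an equality of first Chern classes in general. Take $X=Q_4$, $\beta=0$ and five hyperplane classes. Then $I=0$, while \eqref{weights} gives $\V=\V(\sO_6,\{(2\omega_1)^5\},4)$. We show that $c_1(\V)\ne0$.

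Let $p_{ij}$ be the invariant pairing of the $i$th and $j$th isotropic vectors. Acting by the $u(tz_i)$ changes it to $p_{ij}+tz_{ij}a_{ij}$, where $z_{ij}=z_j-z_i$ and $a_{ij}$ is the value on these vectors of a skew form of rank two. The only linear relation among $a_{12}a_{34}$, $a_{13}a_{24}$ and $a_{14}a_{23}$ is the Pl\"ucker relation. So the invariant
$$\Big(\frac{p_{12}p_{34}}{z_{12}z_{34}}-\frac{p_{13}p_{24}}{z_{13}z_{24}}+\frac{p_{14}p_{23}}{z_{14}z_{23}}\Big)\,p_{12}p_{35}p_{45}$$
has level at most $4$ at $z$, and level $5$ at a general configuration. Thus $\V^*$ is a nonconstant subbundle of a trivial bundle, and $c_1(\V)\neq0$.

Is every GW divisor nevertheless a nonnegative combination of conformal blocks divisors, if all Lie algebras and levels are allowed? We have not settled this. A test case is the divisor $I^1_2(H,\dots,H)$ of $Q_4$ on $\Mb_{0,13}$, whose class is given in Section \ref{quadrics}.

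\subsection{Formulas beyond the cominuscule case}
Suppose that $\Phi=\Phi_D$ at $t=0$, for an operator $D$ whose entries are Laurent polynomials in the quantum parameters. By the divisor axiom, the derivative $q_i\partial_{q_i}$ of the product is then $D_c(ab)-aD_c(b)-bD_c(a)$, where $c$ is a Schubert divisor class. This is an infinitesimal change of basis, so the isomorphism type of the quantum cohomology algebra does not depend on the nonzero values of the $q_i$.

For $SL_3/B$, the algebra is the quotient of $\C[x_1,x_2,x_3]$ by
$$x_1+x_2+x_3,\qquad x_1x_2+x_1x_3+x_2x_3+q_1+q_2,\qquad x_1x_2x_3+q_1x_3+q_2x_1.$$
It is reduced for general $q$, but it is nonreduced at the origin when $q_1+q_2=0$. So Theorem \ref{formula} does not extend to this variety with any choice of operator. Is there a nonequivariant closed formula of another shape, valid for all $G/P$?

\begin{thebibliography}{CGH+}

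\bibitem[Bea]{Bea} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\bibitem[Bel]{Bel} P. Belkale, \emph{Rigid local systems and the multiplicative eigenvalue problem}, Ann. of Math. 195 (2022); arXiv:2005.12457.

\bibitem[BG]{BG} P. Belkale and A. Gibney, \emph{Basepoint free cycles on $\Mb_{0,n}$ from Gromov-Witten theory}, Int. Math. Res. Not. (2021); arXiv:1809.02986. Numbering follows the 2018 preprint.

\bibitem[BKi]{BKi} P. Belkale and J. Kiers, \emph{Vertices in multiplicative eigenvalue problem for arbitrary groups}, arXiv:2306.16676.

\bibitem[BKu]{BKu} P. Belkale and S. Kumar, \emph{The multiplicative eigenvalue problem and deformed quantum cohomology}, Adv. Math. 288 (2016); arXiv:1310.3191.

\bibitem[CGH+]{CGH} L. Chen, A. Gibney, L. Heller, E. Kalashnikov, H. Larson and W. Xu, \emph{On an equivalence of divisors on $\Mb_{0,n}$ from Gromov-Witten theory and conformal blocks}, arXiv:2107.00174.

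\bibitem[CKS]{CKS} I. Ciocan-Fontanine, B. Kim and C. Sabbah, \emph{The abelian/nonabelian correspondence and Frobenius manifolds}, Invent. Math. 171 (2008).

\bibitem[CMP]{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces III: semi-simplicity and consequences}, Canad. J. Math. 62 (2010).

\bibitem[Fak]{Fak} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012).

\bibitem[Fal]{Fal} G. Faltings, \emph{Stable $G$-bundles and projective connections}, J. Algebraic Geom. 2 (1993).

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Giv]{Giv} A. Givental, \emph{Semisimple Frobenius structures at higher genus}, Int. Math. Res. Not. (2001).

\bibitem[GM]{GM} V. Golyshev and L. Manivel, \emph{Quantum cohomology and the Satake isomorphism}, arXiv:1106.3120.

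\bibitem[KP]{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry, World Scientific, 2001.

\bibitem[LS]{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ec. Norm. Sup\'er. 30 (1997).

\bibitem[LT]{LT} T. Lam and N. Templier, \emph{The mirror conjecture for minuscule flag varieties}, Duke Math. J. 173 (2024).

\bibitem[Mih]{Mih} L. Mihalcea, \emph{On equivariant quantum cohomology of homogeneous spaces: Chevalley formulae and algorithms}, Duke Math. J. 140 (2007).

\bibitem[PPZ]{PPZ} R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Relations on $\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015).

\bibitem[RR]{RR} S. Ramanan and A. Ramanathan, \emph{Some remarks on the instability flag}, Tohoku Math. J. 36 (1984).

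\bibitem[Sor]{Sor} C. Sorger, \emph{On moduli of $G$-bundles on a curve for exceptional $G$}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).

\bibitem[Tel]{Tel} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012).

\bibitem[TW]{TW} C. Teleman and C. Woodward, \emph{Parabolic bundles, products of conjugacy classes, and Gromov-Witten invariants}, Ann. Inst. Fourier 53 (2003), 713--748.

\end{thebibliography}

\end{document}
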